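\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}

\title{A direct approach to free commutative skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Letourmy described the free commutative skew brace on an arbitrary set as a set of rational functions, whose numerators and denominators are characterized by their values at two points. We give a short, self-contained proof of this theorem. The universal morphism is defined by a formula that uses the coefficients of a polynomial as the exponents of a word, and it is verified by a one-line computation. No free noncommutative wire, Fox calculus or theorem on the Magnus embedding is required.
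\end{abstract}

\maketitle

\section{Introduction}

Drinfeld~\cite{Drinfeld} proposed the study of the Yang--Baxter equation on sets rather than on vector spaces. Its non-degenerate set-theoretic solutions are now commonly investigated by means of Rump's \emph{braces}~\cite{Rump} in the involutive case, and of the \emph{skew braces} of Guarnieri and Vendramin~\cite{GV} in general.

A skew brace carries two group laws $\star$ and $\circ$, tied together by the rule $u\circ(v\star w)=(u\circ v)\star u^{-1}\star(u\circ w)$. It is called \emph{commutative} when $\circ$ is commutative. Free skew braces have a recursive construction~\cite{Orza}, but one would like models in which it is easy to compute. When both laws are commutative, such a model is provided by the free commutative radical ring, which consists of rational functions~\cite{KN}.

Letourmy~\cite{Letourmy} removed the assumption on $\star$. Let $A$ be the free commutative group on a set $X$. For $f\in\Z[A][(t_x)_{x\in X}]$, let $\varepsilon(f)$ and $\pi(f)$ be the values of $f$ at $t_x=1$ and at $t_x=x$. He showed that the set
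\[
\cW=\{f:\varepsilon(f)=1,\ \pi(f)\in A\},\qquad f\star g=f+\pi(f)(g-1),\qquad f\circ g=fg,
\]
is the free commutative \emph{wire} on $X$, a wire being a structure in which $\circ$-inverses are not required. His main theorem says that the free commutative skew brace consists of the fractions of elements of this wire. It is phrased in terms of a quotient $F/N'$ of a free group, which he identifies with $\cW$; see \cite[Theorems 4.19, 4.21 and 4.23]{Letourmy}. We reprove all of these statements in Theorem~\ref{thm:wire}, Corollary~\ref{cor:words} and Theorem~\ref{thm:main}.

The proof in~\cite{Letourmy} goes from words to polynomials. Two products are defined on a free group and shown to be associative and to agree modulo an ideal. This produces the free noncommutative wire, of which $F/N'$ is a quotient. The map $F/N'\to\cW$ is then injective by a theorem of Fox~\cite{Fox}, multiplicative by a double induction on Fox derivatives, and surjective by an argument of Remeslennikov and Sokolov~\cite{RS}. The skew brace axioms are checked separately on formal fractions.

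We go in the opposite direction and write down the morphisms out of $\cW$. Given a map from $X$ to a commutative skew brace $B$, let $a\mapsto g_a$ be its extension to a morphism $A\to(B,\circ)$. The required map $\cW\to B$ is
\begin{equation}\label{eq:intro}
f=\sum_{a,m}n_{a,m}\,a\,t_m\ \longmapsto\ \Bigl(\prod_{a,m}\bigl(g_a\star g_m\star g_{am}^{-1}\bigr)^{n_{a,m}}\Bigr)\star g_{\pi(f)}.
\end{equation}
Here $a$ runs over $A$, $m$ runs over the monomials in $X$, the $n_{a,m}$ are integers, and the product is taken in $(B,\star)$, where its factors commute. Compatibility with $\star$ takes one line, and compatibility with $\circ$ follows formally because the monomials generate $(\cW,\star)$. Thus no product ever has to be constructed on words. The same formula yields the isomorphism with $F/N'$, and the fractions are handled inside a ring, where no new axioms need checking.

The statements, the model $\cW$ and the idea of passing from wires to fractions are Letourmy's. Lemma~\ref{lem:square} is also known: see Nasybullov~\cite[Lemma 4.5]{Nasybullov} and Trappeniers~\cite[Lemma 4.1]{Trappeniers} for skew braces, and \cite[Propositions 2.34 and 3.1]{Letourmy} for wires. The factors in~\eqref{eq:intro} are modelled on Schreier's generators~\cite{Schreier}, and the formula is an abelianized form of his rewriting process. The group isomorphism in Corollary~\ref{cor:words}, which here is a by-product, is a case of the theorems of Magnus~\cite{Magnus} and Remeslennikov--Sokolov~\cite{RS}; see also~\cite{Blackburn}. None of these results is assumed below.

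Section~\ref{sec:wires} contains three elementary facts about wires. Section~\ref{sec:freewires} establishes the universal property of $\cW$, and Section~\ref{sec:freeskb} passes to fractions.

\section{Wires}\label{sec:wires}

\begin{notation}
Exponents on elements, including $u^{-1}$, and the symbol $\prod$ always refer to the law $\star$, whose neutral element is $e$. Inverses for $\circ$ are written $u'$, and division in a ring is written as a fraction. Ring products and $\circ$ are performed before $\star$. We abbreviate $(W,\star)$ and $(W,\circ)$ to $W_\star$ and $W_\circ$.
\end{notation}

\begin{definition}
A \emph{commutative wire} is a group $(W,\star)$ with a commutative and associative operation $\circ$ such that
\begin{equation}\label{eq:dist}
u\circ(v\star w)=u\circ v\star u^{-1}\star u\circ w\qquad(u,v,w\in W).
\end{equation}
It is a \emph{commutative skew brace} if $W_\circ$ is a group. Morphisms are the maps that preserve both operations.
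\end{definition}

Equation~\eqref{eq:dist} says that $\lambda_u(v)=u^{-1}\star u\circ v$ defines an endomorphism $\lambda_u$ of $W_\star$. In particular $\lambda_u(e)=e$, so $e$ is also neutral for $\circ$.

\begin{lemma}\label{lem:square}
Let $W$ be a commutative wire. Then $W_\star$ has a commutative normal subgroup $K$ such that $u\circ v\equiv u\star v \pmod K$ for all $u,v\in W$. In particular, $W_\star/K$ is commutative.
\end{lemma}

\begin{proof}
Let $K$ be the subgroup generated by the elements
\[
u\cdot v=u^{-1}\star u\circ v\star v^{-1}=\lambda_u(v)\star v^{-1}.
\]
It is normal because $u\cdot(v\star w)=(u\cdot v)\star v\star(u\cdot w)\star v^{-1}$, and the congruence follows. By~\eqref{eq:dist} and the commutativity of $\circ$,
\begin{align*}
(u\star v)\circ(w\star z)&=u\circ(w\star z)\star z^{-1}\star w^{-1}\star v\circ(w\star z)\\
&=u\circ w\star(u\cdot z)\star(w\cdot v)\star v\circ z.
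\end{align*}
Exchanging $(u,v)$ with $(w,z)$ preserves the left-hand side and the two outer factors, and swaps the two middle factors. So the generators of $K$ commute.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $W$ and $V$ be commutative wires, $\Phi\colon W_\star\to V_\star$ a group morphism, and $T$ a generating set of $W_\star$. If $\Phi(u\circ v)=\Phi(u)\circ\Phi(v)$ for all $u,v\in T$, then $\Phi$ is a wire morphism.
\end{lemma}

\begin{proof}
For fixed $u\in W$, the elements $v$ satisfying this equation are those on which the group morphisms $\Phi\lambda_u$ and $\lambda_{\Phi(u)}\Phi$ agree, so they form a subgroup of $W_\star$. If $u\in T$, this subgroup contains $T$ and hence equals $W$. Since the equation is symmetric in $u$ and $v$, the subgroup then contains $T$ for every $u\in W$, and again equals $W$.
\end{proof}

The next construction is a case of \cite[Example 2.18]{Letourmy}. We will apply it both to polynomials and to rational functions.

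\begin{proposition}\label{pro:model}
Let $A$ be a commutative group, $S$ a commutative unital $\Z[A]$-algebra, and $\varepsilon,\pi\colon S\to\Z[A]$ two morphisms of unital $\Z[A]$-algebras. Then
\[
W(S)=\{f\in S:\varepsilon(f)=1,\ \pi(f)\in A\}
\]
is a commutative wire with $f\star g=f+\pi(f)(g-1)$ and $f\circ g=fg$. Its neutral element is $1$, and $\pi\colon W(S)_\star\to A$ is a group morphism.
\end{proposition}

\begin{proof}
Let $f,g,h\in W(S)$. Clearly $fg\in W(S)$. Also $\varepsilon(f\star g)=1$ and $\pi(f\star g)=\pi(f)\pi(g)$, so $f\star g\in W(S)$. Both bracketings of $f\star g\star h$ equal
\[
f+\pi(f)(g-1)+\pi(f)\pi(g)(h-1).
\]
The element $1$ is neutral, and $1-(f-1)/\pi(f)$ belongs to $W(S)$ and is a right inverse of $f$. Hence $W(S)_\star$ is a group. Finally,
\[
fg\star\bigl(f^{-1}\star fh\bigr)=fg\star\Bigl(1+\frac{f(h-1)}{\pi(f)}\Bigr)=fg+\pi(g)f(h-1)=f\circ(g\star h).\qedhere
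\]
\end{proof}

\section{Free commutative wires}\label{sec:freewires}

\begin{notation}
Let $X$ be any set, $A$ the free commutative group on $X$, written multiplicatively, and $M\subseteq A$ the submonoid generated by $X$. Put $R=\Z[A][(t_x)_{x\in X}]$. For $m=x_1\cdots x_r\in M$ let $t_m=t_{x_1}\cdots t_{x_r}$, with $t_1=1$. The elements $at_m$, for $a\in A$ and $m\in M$, form a $\Z$-basis of $R$. Define $\Z[A]$-algebra morphisms $\varepsilon,\pi\colon R\to\Z[A]$ by
\[
\varepsilon(at_m)=a,\qquad \pi(at_m)=am,
\]
and let $\cW=W(R)$. This wire contains every $t_m$.
\end{notation}

Let $U=\{k\in\cW:\pi(k)=1\}$, a normal subgroup of $\cW_\star$. By the definition of $\star$,
\begin{equation}\label{eq:kernel}
k\star f=(k-1)+f\qquad(k\in U,\ f\in\cW).
\end{equation}
Thus $k\mapsto k-1$ is an injective group morphism $U\to(R,+)$, and $U$ is commutative.

\begin{lemma}\label{lem:gen}
The group $\cW_\star$ is generated by the elements $t_m$, $m\in M$.
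\end{lemma}

\begin{proof}
Let $H$ be the subgroup they generate. As $\pi(t_x)=x$, we have $\pi(H)=A$. For each $a\in A$ choose $\sigma(a)\in H$ with $\pi(\sigma(a))=a$, taking $\sigma(1)=1$, and extend $\sigma$ to an additive map $\Z[A]\to R$. The element $k_{a,m}=\sigma(a)\star t_m\star\sigma(am)^{-1}$ lies in $H\cap U$. By~\eqref{eq:kernel}, the equality $k_{a,m}\star\sigma(am)=\sigma(a)\star t_m$ reads
\[
k_{a,m}-1=at_m-a+\sigma(a)-\sigma(am).
\]
Given $f=\sum n_{a,m}\,at_m\in\cW$ with $n_{a,m}\in\Z$, put $k=\prod k_{a,m}^{\,n_{a,m}}\in H\cap U$. Then
\[
k-1=\sum n_{a,m}(k_{a,m}-1)=f-\varepsilon(f)+\sigma(\varepsilon(f))-\sigma(\pi(f))=f-\sigma(\pi(f)).
\]
Since $\pi(f)\in A$, equation~\eqref{eq:kernel} gives $f=k\star\sigma(\pi(f))\in H$.
\end{proof}

We come to the formula announced in the introduction.

\begin{proposition}\label{pro:formula}
Let $(G,\star)$ be a group and $K$ a normal subgroup such that $K$ and $G/K$ are commutative. Let $(g_m)_{m\in M}$ be elements of $G$ with $g_1=e$ and $g_{ml}\equiv g_m\star g_l\pmod K$ for all $m,l\in M$. Then there is a group morphism $\Phi\colon\cW_\star\to G$ with $\Phi(t_m)=g_m$ for all $m\in M$.
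\end{proposition}

\begin{proof}
The monoid morphism $M\to G/K$ given by the $g_m$ extends to a group morphism $A\to G/K$. For $a\in A\setminus M$, let $g_a\in G$ represent the image of $a$. Then
\[
c_{a,m}=g_a\star g_m\star g_{am}^{-1}\in K\qquad(a\in A,\ m\in M).
\]
As $K$ is commutative and the $at_m$ form a basis, there is a group morphism $\mu\colon(R,+)\to K$ with $\mu(at_m)=c_{a,m}$. Note that $\mu(a)=c_{a,1}=e$ for $a\in A$. Define
\[
\Phi(f)=\mu(f)\star g_{\pi(f)}\qquad(f\in\cW).
\]
Then $\Phi(1)=e$ and, writing $a=\pi(f)$,
\[
\Phi(f\star t_m)=\mu(f+at_m-a)\star g_{am}=\mu(f)\star c_{a,m}\star g_{am}=\Phi(f)\star g_m.
\]
Replacing $f$ by $f\star t_m^{-1}$ gives $\Phi(f\star t_m^{-1})=\Phi(f)\star g_m^{-1}$. So $\Phi$ sends each group word in the $t_m$ to the same word in the $g_m$. By Lemma~\ref{lem:gen}, it is a group morphism.
\end{proof}

\begin{example}
Let $f=1+(t_x-1)(t_x-x)=t_{xx}-t_x-xt_x+x+1$, so that $\pi(f)=1$. All $c_{1,m}$ and $c_{a,1}$ are trivial, so only the term $-xt_x$ contributes, and $\Phi(f)=c_{x,x}^{-1}=g_{xx}\star g_x^{-1}\star g_x^{-1}$.
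\end{example}

\begin{thm}\label{thm:wire}
The wire $\cW$ is the free commutative wire on $X$: for every commutative wire $V$ and every map $j\colon X\to V$, there is exactly one wire morphism $\Phi\colon\cW\to V$ with $\Phi(t_x)=j(x)$ for all $x\in X$.
\end{thm}

\begin{proof}
Extend $j$ to a monoid morphism $M\to V_\circ$, $m\mapsto g_m$. By Lemma~\ref{lem:square}, Proposition~\ref{pro:formula} applies to $G=V_\star$ and gives a group morphism $\Phi$ with $\Phi(t_m)=g_m$. We have $\Phi(t_mt_l)=g_{ml}=\Phi(t_m)\circ\Phi(t_l)$, so $\Phi$ is a wire morphism by Lemmas~\ref{lem:gen} and~\ref{lem:mult}. Any wire morphism with $t_x\mapsto j(x)$ sends $t_m$ to $g_m$, and so equals $\Phi$ by Lemma~\ref{lem:gen}.
\end{proof}

The description by words is a second instance of Proposition~\ref{pro:formula}. Let $(F,\star)$ be the free group on symbols $y_m$ indexed by the free commutative semigroup $M\setminus\{1\}$, and put $y_1=e$. Let $N$ be the normal closure of the elements $y_m^{-1}\star y_{ml}\star y_l^{-1}$, and let $N'=[N,N]$. We keep the notation $y_m$ for classes in $F/N'$.

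\begin{corollary}\label{cor:words}
There is exactly one operation $\circ$ that makes the group $F/N'$ a commutative wire with $y_m\circ y_l=y_{ml}$ for all $m,l\in M$. For this operation, $y_m\mapsto t_m$ defines a wire isomorphism $\mathfrak d\colon F/N'\to\cW$.
\end{corollary}

\begin{proof}
The morphism $F\to\cW_\star$, $y_m\mapsto t_m$, sends $N$ into the commutative normal subgroup $U$. It therefore induces a group morphism $\mathfrak d$ on $F/N'$. The group $F/N$ is commutative, since $y_m\star y_l\equiv y_{ml}\equiv y_l\star y_m\pmod N$. So Proposition~\ref{pro:formula}, with $G=F/N'$ and $K=N/N'$, gives a group morphism $\Phi\colon\cW_\star\to F/N'$ with $\Phi(t_m)=y_m$. Both $\Phi\mathfrak d$ and $\mathfrak d\Phi$ fix a generating set, so $\mathfrak d$ is bijective. Transporting the product of $\cW$ gives the operation $\circ$. Its uniqueness is Lemma~\ref{lem:mult} applied to the identity map.
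\end{proof}

\begin{remark}
These are the wire $F/N'$ and the map $\mathfrak d$ of~\cite{Letourmy}. Indeed, the product is defined there by expanding with~\eqref{eq:dist} until only products $y_m\circ y_l=y_{ml}$ remain, and such expansions are valid for the operation above. Moreover, with $a=\pi(f)$,
\[
f\star t_m=f+a(t_m-1),\qquad f\star t_m^{-1}=f-\frac{a}{m}(t_m-1).
\]
Reading a word $u$ from left to right thus gives $\mathfrak d(u)=1+\sum_{m\neq1}\gamma_m(t_m-1)$, where $\gamma_m\in\Z[A]$ is the image of the sum that defines the Fox derivative $\partial u/\partial y_m$. By Corollary~\ref{cor:words}, a finitely supported family $(\gamma_m)$ comes from a word if and only if it satisfies the linear equation $\sum\gamma_m(m-1)=a-1$ for some $a\in A$.
\end{remark}

\section{Free commutative skew braces}\label{sec:freeskb}

The ring $R$ is a subring of the field of rational functions over $\mathbb Q$ in the variables $x$ and $t_x$, $x\in X$. The set $\cW$ is closed under products, contains $1$ and does not contain $0$, so this field also contains the ring
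\[
S=\{f/g: f\in R,\ g\in\cW\}.
\]
The morphisms $\varepsilon$ and $\pi$ send $\cW$ to units of $\Z[A]$, so they extend to $S$. Proposition~\ref{pro:model} now provides a commutative wire $\cB=W(S)$, whose operations extend those of $\cW$. For $f\in R$ and $g\in\cW$, the conditions $\varepsilon(f/g)=1$ and $\pi(f/g)\in A$ together say that $f\in\cW$. Hence
\[
\cB=\{p\in S:\varepsilon(p)=1,\ \pi(p)\in A\}=\{f/g: f,g\in\cW\}.
\]
This set is a group under multiplication, so $\cB$ is a commutative skew brace.

\begin{thm}[Letourmy]\label{thm:main}
Let $X$ be any set.
\begin{enumerate}
\item The set of rational functions $\cB$, with the operations $p\star q=p+\pi(p)(q-1)$ and $p\circ q=pq$ and the generators $t_x$, is the free commutative skew brace on~$X$.
\item Equivalently, the free commutative skew brace on $X$ consists of the fractions $\frac uv$ with $u,v\in F/N'$, where $\frac uv=\frac{u_1}{v_1}$ exactly when $u\circ v_1=v\circ u_1$, and
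\[
\frac uv\star\frac{u_1}{v_1}=\frac{u\circ v_1\star(v\circ v_1)^{-1}\star v\circ u_1}{v\circ v_1},\qquad
\frac uv\circ\frac{u_1}{v_1}=\frac{u\circ u_1}{v\circ v_1}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $B$ be a commutative skew brace and $j\colon X\to B$ a map. Let $\Phi\colon\cW\to B$ be the wire morphism given by Theorem~\ref{thm:wire}. Since $\cB_\circ$ is the group of fractions of $\cW_\circ$, the map $\Phi$ has exactly one extension to a group morphism $\Psi\colon\cB_\circ\to B_\circ$, namely $\Psi(f/g)=\Phi(f)\circ\Phi(g)'$. By the uniqueness of $\Phi$, this is the only possible skew brace morphism with $t_x\mapsto j(x)$. It remains to show that it preserves $\star$.

Let $p,q\in\cB$, and choose $h\in\cW$ such that $hp,hq\in\cW$. By~\eqref{eq:dist} in $\cB$,
\begin{equation}\label{eq:clear}
h\circ(p\star q)=hp\star h^{-1}\star hq.
\end{equation}
The three factors on the right lie in $\cW$, where $\Psi=\Phi$ preserves $\star$. Therefore
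\begin{align*}
\Psi(h)\circ\Psi(p\star q)&=\Psi(h)\circ\Psi(p)\star\Psi(h)^{-1}\star\Psi(h)\circ\Psi(q)\\
&=\Psi(h)\circ\bigl(\Psi(p)\star\Psi(q)\bigr),
\end{align*}
and we cancel $\Psi(h)$ in the group $B_\circ$.

(2) Identify $F/N'$ with $\cW$ by Corollary~\ref{cor:words}. The rules for equality and for $\circ$ are those for fractions in a field. The rule for $\star$ is~\eqref{eq:clear} with $p=u/v$, $q=u_1/v_1$ and $h=vv_1$.
\end{proof}

\begin{remark}
The consequence for comparing elements drawn in~\cite{Letourmy} follows at once. To test whether two expressions in the generators agree, evaluate them in $\cB$, cross-multiply, and compare coefficients in the basis $(at_m)$. This requires only integer arithmetic together with multiplication, division and comparison in the free commutative group $A$.
\end{remark}

\end{document}
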